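\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}} \def\bfz{{\mathbf z}}
\def\calC{{\mathcal C}} \def\calR{{\mathcal R}}
\def\dbR{{\mathbb R}} \def\dbZ{{\mathbb Z}}
\def\grJ{{\mathfrak J}} \def\grS{{\mathfrak S}}
\def\grm{{\mathfrak m}} \def\grM{{\mathfrak M}}
\def\alp{{\alpha}} \def\bet{{\beta}} \def\gam{{\gamma}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Where the major and minor arc integrals meet]{A short route to where the major\\ and minor arc integrals meet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short and elementary proof of the asymptotic formula of Br\"udern and Wooley for the number of integral zeros of a sum of ten cubes subject to two linear equations. One pointwise inequality reduces all the necessary exponential sum estimates to the summation of geometric progressions. The exponent saved in the error term rises from $1/200$ to any number below $1/7$.
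\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the system
\begin{equation}\label{1.1}
\sum_{i=1}^{10}x_i^3=\sum_{i=1}^6x_i=\sum_{i=7}^{10}x_i=0.
\end{equation}
Let $N(B)$ count its solutions in $\dbZ^{10}\cap[-B,B]^{10}$, and let $M(m)$ count its solutions in $(\dbZ/m\dbZ)^{10}$. Further, let $M_\infty(\eta)$ be the measure of the set of points in $[-\frac12,\frac12]^{10}$ at which all three sums in (\ref{1.1}) are smaller than $\eta$ in modulus. The local densities of the system are then
\begin{equation}\label{1.2}
\chi_p=\lim_{h\rightarrow\infty}p^{-7h}M(p^h)\quad\text{and}\quad
\chi_\infty=\lim_{\eta\rightarrow0+}(2\eta)^{-3}M_\infty(\eta).
\end{equation}

\begin{theorem}\label{theorem1.1}
The limits {\rm (\ref{1.2})} exist, and the product $\calC=\chi_\infty\prod_p\chi_p$ converges absolutely to a positive number. For each $\eps>0$, one has
$$N(B)=(45+\calC)(2B)^5+O(B^{5-1/7+\eps}).$$
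\end{theorem}

With the error term $O(B^{5-1/200})$, this is the main theorem of Br\"udern and Wooley \cite{BW}. As in their work, we find that the major arcs contribute $\calC(2B)^5$, and that the minor arcs contribute $45(2B)^5$, the latter term corresponding to solutions in which the variables cancel in pairs. Linear spaces also make up part of the main term in work of Verma \cite{Ver} on certain cubic forms in seven variables. For a recent application of the circle method to a special cubic form in six variables, see Browning, Munshi and Wang \cite{BMW}.

The only earlier proof of the asymptotic formula known to us is that of \cite{BW}, and it rests on several substantial results. Its minor arc analysis uses Weyl's inequality and the work of Vaughan and Wooley \cite{VW} and de la Bret\`eche \cite{dlB} on the Segre cubic. Its major arcs are three dimensional. They call for an approximation to cubic Weyl sums due to Br\"udern and Robert \cite{BR}, for Hua's sixth and tenth moment estimates \cite{Hua}, and for separate bounds on complete exponential sums and on oscillatory integrals. The real density is then treated by refining a smoothing method of Schmidt \cite{Sch}, and by the implicit function theorem.

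None of these tools is needed here. We write $N(B)=\int_0^1F(\alp)G(\alp)\d\alp$, where the non-negative functions $F$ and $G$ are the exponential sums belonging to the first six and the last four variables. Our main observation is that
\begin{equation}\label{1.3}
F(\alp)\ll B^{1/2}G(\alp)^{3/2}.
\end{equation}
The sum $G$ is composed of geometric progressions, and so is easily estimated. Through (\ref{1.3}), that one estimate serves for the minor arcs, for the singular series and for the singular integral. The major arcs remain one dimensional, and a Riemann sum approximation suffices there. What we require of the Segre cubic is obtained in a paragraph, by extracting a single common factor. Thus the only results quoted are the divisor bound, Dirichlet's approximation theorem, the elementary inequality (\ref{2.5}) below, and the basic theorems of Fourier analysis.

Several of our devices are borrowed. From \cite{BW} we retain the dissection in the cubic frequency alone, the use of the identity (\ref{2.3}), the separation of the constant term of $G$ from its other Fourier coefficients (compare also \cite{Ver}), and the remark that the singular series has non-negative terms. The inequality (\ref{1.3}) comes from the simplest case of Nikol'ski\u{\i}'s inequality \cite{Nik}. The substitution leading to (\ref{3.2}) is well known (see \cite[\S6]{MZ} for references), and our treatment of those equations is a much cruder relative of the extraction of common factors in \cite{VW}. Finally, the idea of deducing local estimates from a minor arc bound by a suitable choice of the box is taken from Davenport \cite{Dav} and Birch \cite{Bir}.

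In \S2 we prove (\ref{1.3}), define the arcs, and estimate $G$. The minor arc integral is evaluated in \S3, and the major arc integral in \S\S4 and 5. The constant that emerges is identified with $\calC$ in \S6.

Throughout, $B\ge1$ is a real number and $P=2B$. Estimates involving $\eps$ are claimed for every $\eps>0$, and implicit constants depend on nothing but $\eps$. We put $e(z)=e^{2\pi iz}$, and write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

\section{Opening manoeuvres}
The exponential sum
$$f(\alp,\bet)=\sum_{|x|\le B}e(\alp x^3+\bet x)$$
is real, as one sees on replacing $x$ by $-x$. Hence the functions
$$F(\alp)=\int_0^1f(\alp,\bet)^6\d\bet\quad\text{and}\quad G(\alp)=\int_0^1f(\alp,\bet)^4\d\bet$$
are non-negative. By orthogonality, they are the cases $s=6$ and $s=4$ of the sum
$$\sum_{\substack{|x_1|,\ldots,|x_s|\le B\\ x_1+\ldots+x_s=0}}e\bigl(\alp(x_1^3+\ldots+x_s^3)\bigr),$$
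and consequently
\begin{equation}\label{2.1}
N(B)=\int_0^1F(\alp)G(\alp)\d\alp.
\end{equation}

\begin{lemma}\label{lemma2.1}
For all real $\alp$, one has $F(\alp)\le(2P+1)^{1/2}G(\alp)^{3/2}$.
\end{lemma}

\begin{proof}
Fix $\alp$, and write $f(\alp,\bet)^2=\sum_{|m|\le P}c_me(\bet m)$. Parseval's identity gives $\sum|c_m|^2=G(\alp)$, and so Cauchy's inequality yields
$$f(\alp,\bet)^2\le(2P+1)^{1/2}G(\alp)^{1/2}.$$
Now multiply by $f(\alp,\bet)^4$ and integrate over $\bet$.
\end{proof}

We turn to the dissection. By a {\it triple} we mean $(q,a,\gam)$, where $a$ and $q$ are coprime integers with $1\le a\le q$, and $\gam\in\dbR$. Sums over all such $q$ and $a$ are denoted by $\sum_{q,a}$. We say that the triple {\it represents} the point $a/q+\gam P^{-3}$ of $\dbR/\dbZ$, and that it has {\it height}
$$H=q(1+|\gam|).$$
When $1\le Q\le P$, the major arcs $\grM(Q)$ consist of the points represented by a triple with $H<Q$. The remaining points of $\dbR/\dbZ$ form the minor arcs $\grm(Q)$.

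No point is represented by two different triples of height at most $P$. Indeed, if $(q,a,\gam)$ and $(q',a',\gam')$ have height at most $P$ and represent the same point, then $qq'(\gam-\gam')P^{-3}$ is an integer of modulus at most $HH'P^{-3}<1$. Thus $\gam=\gam'$, and the triples coincide. In particular, the arcs making up $\grM(Q)$ are disjoint, and a triple of height $H\le P$ represents a point of $\grm(H)$. We also note that for all $T\ge1$, one has
\begin{equation}\label{2.2}
\sum_{q,a}\int_{H<T}\d\gam\le\sum_{q<T}q\cdot\frac{2T}{q}\le2T^2,
\end{equation}
so that $\grM(Q)$ has measure at most $2Q^2P^{-3}$.

Our information about $G$ comes from the identity
\begin{equation}\label{2.3}
x_1^3+x_2^3+x_3^3+x_4^3=3(x_1+x_2)(x_1+x_3)(x_1+x_4),
\end{equation}
valid when $x_1+x_2+x_3+x_4=0$. Putting $x=x_1$, $u=x_1+x_2$ and $v=x_1+x_3$, we find that
\begin{equation}\label{2.4}
G(\alp)=\sum_{|u|,|v|\le P}\ \sum_xe\bigl(3\alp uv(2x-u-v)\bigr),
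\end{equation}
where $x$ runs over the integers in a possibly empty subinterval of $[-B,B]$ depending on $u$ and $v$.

\begin{lemma}\label{lemma2.2}
When $1\le Q\le P$ and $\alp\in\grm(Q)$, one has $G(\alp)\ll P^{3+\eps}Q^{-1}$.
\end{lemma}

\begin{proof}
The terms of (\ref{2.4}) with $uv=0$ contribute $O(P^2)$. For the others, we sum the geometric progression in $x$ and put $m=6|uv|$. By the divisor bound,
$$G(\alp)\ll P^2+P^\eps\sum_{1\le m\le6P^2}\min\{P,\|\alp m\|^{-1}\}.$$
According to \cite[Lemma 2.2]{Vau}, whenever $X,Y\ge1$, $(a,q)=1$ and $|\alp-a/q|\le q^{-2}$, one has
\begin{equation}\label{2.5}
\sum_{1\le m\le X}\min\{Y,\|\alp m\|^{-1}\}\ll(XYq^{-1}+X+q)\log(2Xq).
\end{equation}
Dirichlet's theorem supplies coprime integers $a$ and $q$ with $1\le q\le2P^3/Q$ and $|q\alp-a|\le Q/(2P^3)$. Then $\alp$ is represented by a triple of height at most $q+Q/2$, and since $\alp\in\grm(Q)$, we must have $q\ge Q/2$. The lemma follows from (\ref{2.5}) with $X=6P^2$ and $Y=P$.
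\end{proof}

\section{The minor arcs}
We require three mean values. Write $G(\alp)=\sum_nr(n)e(\alp n)$, and put
$$D(\alp)=|G(\alp)-r(0)|.$$

\begin{lemma}\label{lemma3.1}
One has $r(0)=3P^2+O(P)$, and
$$\int_0^1D(\alp)^2\d\alp\ll P^{3+\eps},\qquad\int_0^1F(\alp)\d\alp=15P^3+O(P^{8/3+\eps}).$$
\end{lemma}

\begin{proof}
If $n=3uv(2x-u-v)$ is non-zero, then $u$ and $v$ divide $n$, and together with $n$ they determine $x$. Also $r(n)=0$ for $|n|>P^3$. Hence (\ref{2.4}) gives $r(n)\ll P^\eps$ for $n\ne0$, and the second assertion follows from Parseval's identity.

The numbers $r(0)$ and $\int_0^1F(\alp)\d\alp$ count the integral solutions of
\begin{equation}\label{3.1}
x_1^3+\ldots+x_s^3=x_1+\ldots+x_s=0,\qquad|x_i|\le B,
\end{equation}
for $s=4$ and $s=6$, respectively. Call a solution {\it trivial} if its coordinates can be split into pairs, each with sum zero. There are $3$ pairings when $s=4$, and $15$ when $s=6$. Each accounts for $(P+O(1))^{s/2}$ solutions, and two distinct pairings have $O(P^{s/2-1})$ solutions in common. When $s=4$, all solutions are trivial by (\ref{2.3}). It therefore suffices to show that there are $O(P^{8/3+\eps})$ non-trivial solutions when $s=6$.

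In such a solution no sum $x_i+x_j$ with $i\ne j$ vanishes, for otherwise the other four variables would satisfy (\ref{3.1}) and pair off as well. Put $t=x_1+x_2+x_3$, and
$$u_i=t-x_i,\qquad v_i=t+x_{i+3}\qquad(1\le i\le3).$$
Up to sign, each of $u_i$, $v_j$ and $u_i-v_j$ is a sum of two different variables, and so is non-zero and at most $P$ in modulus. Applying (\ref{2.3}) to $(x_1,x_2,x_3,-t)$ and $(x_4,x_5,x_6,t)$, we see that
\begin{equation}\label{3.2}
u_1u_2u_3=v_1v_2v_3,\qquad u_1+u_2+u_3=v_1+v_2+v_3=2t.
\end{equation}
Since $u_1$ divides $v_1v_2v_3$, it divides $(u_1,v_1)(u_1,v_2)(u_1,v_3)$. At the cost of a factor $3$ in our count, we may therefore suppose that $d=(u_1,v_1)$ is at least $|u_1|^{1/3}$. Write $u_1=db$ and $v_1=dc$, so that $|b|\le P^{2/3}$ and $b\ne c$. The integer
$$n=bu_2u_3=cv_2v_3$$
then satisfies $0<|n|\le P^{8/3}$, and for each $n$ there are $O(P^\eps)$ choices for its divisors $b,u_2,u_3,c,v_2,v_3$. These fix $d$, because $d(b-c)=v_2+v_3-u_2-u_3$. Hence they fix $u_1$, $v_1$ and $t$, and finally $x_1,\ldots,x_6$. This gives the required bound.
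\end{proof}

From now on we write $\grM=\grM(P^{2/7})$ and $\grm=\grm(P^{2/7})$.

\begin{lemma}\label{lemma3.2}
One has
$$\int_\grm F(\alp)G(\alp)\d\alp=45P^5+O(P^{34/7+\eps}).$$
\end{lemma}

\begin{proof}
The measure of $\grM$ is $O(P^{-17/7})$, and trivially $F(\alp)\ll P^5$. The integral of $F$ over $\grM$ is thus $O(P^{18/7})$, and Lemma \ref{lemma3.1} gives
$$r(0)\int_\grm F(\alp)\d\alp=45P^5+O(P^{14/3+\eps}).$$
This differs from the integral in the statement by at most $\int_\grm F(\alp)D(\alp)\d\alp$.

On $\grm$, we have $D\ll P^{19/7+\eps}$ by Lemma \ref{lemma2.2}. Since $G\ll P^2+D$, it follows from Lemma \ref{lemma2.1} that
$$F\ll P^{7/2}+P^{1/2}D^{3/2}\ll P^{7/2}+P^{13/7+\eps}D.$$
At each point of $\grm$, therefore, either $D\le P^{13/7}$ or $F\ll P^{13/7+\eps}D$. In both cases
$$FD\ll P^{13/7+\eps}(F+D^2).$$
By Lemma \ref{lemma3.1}, the integral of the right hand side is $O(P^{34/7+2\eps})$, and the lemma follows.
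\end{proof}

\section{The major arcs}
Here we use the linear equations to eliminate $x_6$ and $x_{10}$. Let
$$\Psi(\bfy)=y_1^3+\ldots+y_8^3-(y_1+\ldots+y_5)^3-(y_6+y_7+y_8)^3,$$
and let $\calR$ be the polytope of points $\bfy\in[-\frac12,\frac12]^8$ with $|y_1+\ldots+y_5|\le\frac12$ and $|y_6+y_7+y_8|\le\frac12$. Then
\begin{equation}\label{4.1}
F(\alp)G(\alp)=\sum_{\bfy\in\dbZ^8\cap P\calR}e(\alp\Psi(\bfy)).
\end{equation}
The local counterparts of this sum are
$$S(a/q)=q^{-8}\sum_{\bfy\in(\dbZ/q\dbZ)^8}e(a\Psi(\bfy)/q)\quad\text{and}\quad
I(\gam)=\int_\calR e(\gam\Psi(\bfy))\d\bfy.$$
Being the mean value of a periodic function, $S(a/q)$ does not depend on whether the fraction $a/q$ is written in lowest terms.

\begin{lemma}\label{lemma4.1}
If $\alp$ is represented by a triple $(q,a,\gam)$ of height $H\le P$, then
$$F(\alp)G(\alp)=P^8S(a/q)I(\gam)+O(P^7H).$$
\end{lemma}

\begin{proof}
Put $g(\bfy)=e(\gam P^{-3}\Psi(\bfy))$. We must compare the sum (\ref{4.1}), whose terms are $e(a\Psi(\bfy)/q)g(\bfy)$, with
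$$P^8S(a/q)I(\gam)=S(a/q)\int_{P\calR}g(\bfy)\d\bfy.$$
Divide $\dbR^8$ into the cubes $q\bfz+[0,q)^8$ with $\bfz\in\dbZ^8$. Of these, $O((P/q)^7)$ meet the boundary of $P\calR$, and they contribute $O(qP^7)$ to either expression. On a cube inside $P\calR$, the function $g$ varies by $O(q|\gam|/P)$, and the integral points form a complete set of residues modulo $q$. The contributions of such a cube to the two expressions thus differ by $O(q^9|\gam|/P)$. There are $O((P/q)^8)$ of these cubes, so the total error is $O(qP^7+q|\gam|P^7)$.
\end{proof}

On integrating over the disjoint arcs that make up $\grM$, and estimating their measure by (\ref{2.2}), we obtain
\begin{equation}\label{4.2}
\int_\grM F(\alp)G(\alp)\d\alp=P^5\sum_{q,a}\int_{H<P^{2/7}}S(a/q)I(\gam)\d\gam+O(P^{34/7}).
\end{equation}

\section{The completion of the singular series and integral}
Neither $S(a/q)$ nor $I(\gam)$ depends on $P$, whereas the lemmas above hold for every $P\ge2$. We may therefore study these quantities by choosing $P$ to suit the triple.

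\begin{lemma}\label{lemma5.1}
For every triple $(q,a,\gam)$, one has $S(a/q)\ge0$, $I(\gam)\ge0$ and
$$S(a/q)I(\gam)\ll H^{\eps-5/2}.$$
\end{lemma}

\begin{proof}
Since $FG\ge0$, we find on letting $P\rightarrow\infty$ in Lemma \ref{lemma4.1} that $S(a/q)I(\gam)\ge0$. But $I(0)>0$ and $S(1)=1$, so the cases $\gam=0$ and $q=1$ give the first two assertions.

For the third, take $P=2H^4$. As we saw in \S2, the point $\alp$ represented by the triple lies in $\grm(H)$. Lemmas \ref{lemma2.1} and \ref{lemma2.2} therefore give
$$F(\alp)G(\alp)\ll P^{1/2}G(\alp)^{5/2}\ll P^{8+\eps}H^{-5/2},$$
and then Lemma \ref{lemma4.1} shows that
\[S(a/q)I(\gam)\ll P^\eps H^{-5/2}+HP^{-1}\ll H^{4\eps-5/2}.\qedhere\]
\end{proof}

Let $Q\ge1$. We split the range $H\ge Q$ into the pieces $T\le H<2T$ with $T=Q,2Q,4Q,\ldots$, and apply Lemma \ref{lemma5.1} and (\ref{2.2}) to each. This gives
\begin{equation}\label{5.1}
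\sum_{q,a}\int_{H\ge Q}S(a/q)I(\gam)\d\gam\ll Q^{\eps-1/2}.
\end{equation}
Now define the singular series and singular integral by
$$\grS=\sum_{q,a}S(a/q)\quad\text{and}\quad\grJ=\int_\dbR I(\gam)\d\gam.$$
The summands are non-negative and $S(1)=1$, so $\grS\ge1$. The function $I$ is continuous and non-negative with $I(0)>0$, so $\grJ>0$. The case $Q=1$ of (\ref{5.1}) shows that $\grS\grJ$ is finite, and hence so are both factors. Using (\ref{5.1}) with $Q=P^{2/7}$ in (\ref{4.2}), we arrive at
$$\int_\grM F(\alp)G(\alp)\d\alp=\grS\grJ P^5+O(P^{34/7+\eps}).$$
Together with (\ref{2.1}) and Lemma \ref{lemma3.2}, this proves that
\begin{equation}\label{5.2}
N(B)=(45+\grS\grJ)(2B)^5+O(B^{5-1/7+\eps}).
\end{equation}

\section{The evaluation of the singular series and integral}
We begin with $\grS$. The number $M(m)$ counts the zeros of $\Psi$ modulo $m$, and so orthogonality gives
$$m^{-7}M(m)=\sum_{b=1}^mS(b/m)=\sum_{\substack{q,a\\ q\mid m}}S(a/q).$$
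Taking $m=p^h$, we see that $p^{-7h}M(p^h)$ is non-decreasing in $h$ and lies between $1$ and $\grS$. Thus $\chi_p$ exists and $\chi_p\ge1$. Next take $m=\prod_{p\le z}p^h$, note that $M$ is multiplicative by the Chinese remainder theorem, and let $h\rightarrow\infty$. It follows that $\prod_{p\le z}\chi_p$ is the sum of those terms of $\grS$ in which $q$ has no prime factor exceeding $z$. On letting $z\rightarrow\infty$, we obtain
\begin{equation}\label{6.1}
\prod_p\chi_p=\grS.
\end{equation}
The convergence is absolute, since every factor is at least $1$.

To evaluate $\grJ$, fix $\gam$, and let $\phi(x)$ be $e(\gam x^3)$ for $|x|\le\frac12$ and zero otherwise. Its Fourier transform
$$w(\gam,\bet)=\int_{-1/2}^{1/2}e(\gam x^3+\bet x)\d x$$
is real and bounded, and is square integrable in $\bet$ by Plancherel's theorem. When $s\ge2$, the $s$-fold convolution $\phi^{*s}$ is continuous and compactly supported, and has the integrable Fourier transform $w(\gam,\bet)^s$. By Fourier inversion, $\phi^{*s}(0)=\int_\dbR w(\gam,\bet)^s\d\bet$. The definitions of $\Psi$ and $\calR$ therefore show that
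\begin{equation}\label{6.2}
I(\gam)=\phi^{*6}(0)\phi^{*4}(0)=\int_{\dbR^2}w(\gam,\bet_1)^6w(\gam,\bet_2)^4\d\bet_1\d\bet_2.
\end{equation}

The three sums in (\ref{1.1}) define a map from $[-\frac12,\frac12]^{10}$ to $\dbR^3$. Let $\mu$ be the image of Lebesgue measure under this map, so that $M_\infty(\eta)=\mu((-\eta,\eta)^3)$. The Fourier transform of $\mu$ at $(\gam,\bet_1,\bet_2)$ is the integrand in (\ref{6.2}). This is non-negative, so by Tonelli's theorem it is integrable over $\dbR^3$, with integral $\grJ$. By the inversion theorem for measures, a finite measure with integrable Fourier transform has a continuous density, whose value at the origin is the integral of that transform. Since $(2\eta)^{-3}M_\infty(\eta)$ is the average of the density of $\mu$ over $(-\eta,\eta)^3$, we conclude that $\chi_\infty$ exists and equals $\grJ$.

In view of (\ref{6.1}), we now have $\calC=\grS\grJ>0$, and Theorem \ref{theorem1.1} follows from (\ref{5.2}).

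\end{document}
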